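\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lem}[thm]{Lemma}
\newtheorem{Prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\renewcommand{\theequation}{e\,\arabic{equation}}

\newcommand{\CA}{$C^*$-algebra}
\newcommand{\ep}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathcal Z}
\newcommand{\bN}{\overline{\mathbb N}}
\newcommand{\diag}{\operatorname{diag}}

\title{A direct proof of the uniqueness theorem for full extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $A$ is a unital separable amenable \CA, and that $B$ is a
properly infinite unital \CA\ in which $1\in BbB$ for each full element
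$b$. We give a short proof that the class in $KL(A,B)$ determines a full
monomorphism $A\to B$ up to approximate unitary equivalence. This is a
theorem of H.~Lin, with one of its three hypotheses removed. Taking $B$
to be a corona algebra gives his theorem on full essential extensions.
The proof works directly with homotopies of Cuntz pairs. It quotes no
stable uniqueness theorem, no absorption theorem and no theorem about
$\mathcal O_2$ or $\mathcal O_\infty$.
\end{abstract}

\section{Introduction}

Brown, Douglas and Fillmore (\cite{BDF}) classified the monomorphisms
from $C(X)$ into the Calkin algebra. For a general ideal $I$, an
essential extension of $A$ by $I$ is a monomorphism $A\to M(I)/I$, and
Kasparov's theory (\cite{Ka}) compares two of them only after a trivial
extension has been added. Lin (\cite{L3}) showed that, if the corona
algebra has three infiniteness properties, called (P1), (P2) and (P3),
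then full extensions are determined up to approximate unitary
equivalence by their classes in $KL(A,M(I)/I)$. He deduced this from a
uniqueness theorem for full monomorphisms into any unital \CA\ with
these properties (2.8 and 2.9 of \cite{L3}; we use the numbering of the
arXiv version).

Lin's proof starts from a stable uniqueness theorem (3.9 of \cite{L2}).
To remove the stabilizing summand it uses a copy of $\mathcal O_\infty$
in a relative commutant, constructed with the help of (P3), together
with Kirchberg's embedding theorem (\cite{KP}), the isomorphism
$\mathcal O_2\otimes\mathcal O_2\cong\mathcal O_2$ and uniqueness for
maps out of $\mathcal O_2$. The closest later work is Gabe's
classification of full nuclear $\mathcal O_\infty$-stable maps
(\cite{G2}). It uses the embedding theorem, absorbing representations
and the stable uniqueness theorem of Dadarlat and Eilers (\cite{DE}; see
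also \cite{L1}). For purely infinite simple targets, Bouwen and Gabe
(\cite{BG}) avoid Kirchberg's theorems by using a state-kernel extension
and the absorption theorems of Voiculescu and Elliott--Kucerovsky
(\cite{EK}). Stable uniqueness has itself been reproved and sharpened in
\cite{GS} and \cite{Sz}. Those proofs, like that of \cite{DE}, first
convert a homotopy into an operator homotopy. (A recent treatment of
stable uniqueness by Cuntz is mentioned in \cite{Sz}; we have not seen
it.)

In this paper these tools are replaced by two facts, both proved in
full. First, every unital representation of $A$ on the standard Hilbert
$B$-module is contained, in the sequence algebra of $B$, in any given
unital full monomorphism $A\to B$. Second, the failure of stable
equivalence for a Cuntz pair is measured by a number which is upper
semicontinuous in families, and which for a direct sum is at most the
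maximum over the summands. A telescoping sum then shows that this number
is a homotopy invariant, and semicontinuity shows that it vanishes when
the $KL$-class does. With the first fact, the stabilizing summand is
removed by one line of arithmetic with projections. Property (P3) is
never needed.

Section 2 contains the statements. The two facts are proved in Sections
3 and 4, which are independent of each other. In Section 5 we recall
$KL$ and prove the theorems. The sources of the individual devices are
given where they are used.

The following notation and textbook results are used throughout.

(1) Homomorphisms are $*$-homomorphisms and need not be unital. An
element is \emph{full} if it lies in no proper closed two-sided ideal. A
monomorphism is \emph{full} if it sends nonzero elements to full
elements.

(2) $A$ is \emph{amenable} (nuclear) if ${\rm id}_A$ is a point-norm
limit of compositions of completely positive maps $A\to M_k\to A$.

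(3) For a unital \CA\ $B$ we put $q_\infty(B)=l^\infty(B)/c_0(B)$, and
embed $B$ in it by constant sequences.

(4) $H_B$ is the standard Hilbert $B$-module, so that
$\K(H_B)=B\otimes\K$ and $\LL(H_B)=M(B\otimes\K)$. An operator
$x\in\LL(H_B)$ has matrix entries $x_{ij}\in B$. Its columns belong to
$H_B$, so $\sum_i x_{ij}^*x_{ij}$ converges in norm to $(x^*x)_{jj}$.

(5) (Excision, 2.2 of \cite{AAP}.) Given a pure state $\omega$ of a
unital \CA\ $A$, a finite set $\F\subset A$ and $\ep>0$, there is
$e\in A_+$ with $\|e\|=1$ and $\|e(a-\omega(a))e\|<\ep$ for $a\in\F$.

(6) (\cite{Ar}.) An ideal of a \CA\ has an approximate identity of
positive contractions which asymptotically commutes with each element of
the algebra.

Beyond these we quote only the two descriptions of $KK(A,B)$ which serve
to define the invariant (\ref{DC} and \ref{DKL}).

\section{Main results}

\begin{Def}[\cite{L3}]\label{DP}
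A unital \CA\ $B$ has \emph{property (P1)} if each full $b\in B$
satisfies $xby=1$ for some $x,y\in B$. It has \emph{property (P2)} if it
contains isometries $t_1,t_2$ with $t_1^*t_2=0$. In that case we fix
$s_j=t_2^{\,j-1}t_1$, $j=1,2,\dots$, so that $s_i^*s_j=\delta_{ij}1$.
\end{Def}

\begin{Def}[\cite{L3}]
Two homomorphisms $h_1,h_2$ from a unital separable \CA\ $A$ to a unital
\CA\ $B$ are \emph{approximately unitarily equivalent} if there are
$u_n\in B$ with $u_n^*u_n=h_1(1)$, $u_nu_n^*=h_2(1)$ and
$$
\lim_{n\to\infty}\|u_nh_1(a)u_n^*-h_2(a)\|=0\quad\text{for all }a\in A.
$$
For unital $h_1$ and $h_2$ the $u_n$ are unitaries.
\end{Def}

\begin{thm}\label{T1}
Let $A$ be a unital separable amenable \CA. Let $I$ be a non-unital,
$\sigma$-unital \CA\ whose corona algebra has properties (P1) and (P2).
Two full essential extensions $\tau_1,\tau_2:A\to M(I)/I$ are
approximately unitarily equivalent precisely when
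$$
[\tau_1]=[\tau_2]\quad\text{in }KL(A,M(I)/I).
$$
\end{thm}

This covers all unital $\tau_1,\tau_2$ when $A$ is simple, since such
maps are full. Theorem \ref{T1} is the case $B=M(I)/I$ of the next
theorem.

\begin{thm}\label{T2}
Let $A$ be a unital separable amenable \CA, and let $B$ be a unital \CA\
with properties (P1) and (P2). Two full monomorphisms $h_1,h_2:A\to B$
are approximately unitarily equivalent precisely when $[h_1]=[h_2]$ in
$KL(A,B)$.
\end{thm}

The maps need not be unital, $B$ need not be separable, and no
Universal Coefficient Theorem is assumed.

\section{Completely positive maps and full monomorphisms}

In this section $A$ and $B$ are as in Theorem \ref{T2},
$Q=q_\infty(B)$, and $h:A\to B$ is a \emph{unital} full monomorphism. In
the proofs we identify $A$ with $h(A)$. We begin with the usual diagonal
argument.

\begin{Lem}\label{Ldiag}
Let $f_1,f_2,\dots$ be noncommutative $*$-polynomials in variables
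$x_1,x_2,\dots$ with coefficients in $B$, and let $R>0$. Suppose that,
for each $n$, the inequalities $\|f_k\|<1/n$, $k\le n$, have a common
solution in $Q$ with all $\|x_j\|\le R$. Then the equations $f_k=0$,
$k\ge1$, have a common solution in $Q$.
\end{Lem}

\begin{proof}
Lift the $n$-th solution to sequences bounded by $R$. A sufficiently
late coordinate gives a solution $x_1^{(n)},x_2^{(n)},\dots$ of the same
inequalities in $B$. Let $x_j$ be the class of $\{x_j^{(n)}\}_n$.
\end{proof}

We apply this to matrix equations entry by entry, and to equations
indexed by $a\in A$ through a countable dense subset.

The next two lemmas adapt Kirchberg's method for purely infinite simple
targets (Section 1 of \cite{KP}; see also \cite{KR} and Section 5 of
\cite{L3}). Where \cite{L3} uses a sequence of mutually orthogonal
homomorphisms, we use Schur's lemma and the isometries $s_j$.

\begin{Lem}\label{Lpure}
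For each pure state $\omega$ of $A$ there is $z_\omega\in Q$ such that
$z_\omega^*h(a)z_\omega=\omega(a)1$ for all $a\in A$. If the GNS
representations of $\omega$ and $\omega'$ are inequivalent, then
$z_\omega^*h(a)z_{\omega'}=0$ for all $a\in A$.
\end{Lem}

\begin{proof}
Given $\F$ and $\ep$, take $e$ as in (5) of the introduction. The
element $b=(e-1/2)_+$ is nonzero, hence full in $B$, so $xby=1$ for some
$x,y\in B$. Then $1\le\|x\|^2(by)^*(by)$, and $z=by|by|^{-1}$ is an
isometry. Put $c=g(e)$, where $g(t)=1/\max\{t,1/2\}$. We have
$\|c\|\le2$ and $ecb=b$, so $z=ecz$ and
$$
\|z^*az-\omega(a)1\|=\|(cz)^*e(a-\omega(a))e(cz)\|<4\ep
\quad\text{for }a\in\F.
$$
Lemma \ref{Ldiag} now gives $z_\omega$.

Represent $Q$ faithfully and unitally on a Hilbert space, and let
$\xi,\xi'$ be unit vectors. The vectors $z_\omega\xi$ and
$z_{\omega'}\xi'$ induce the states $\omega$ and $\omega'$ on $A$. Their
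cyclic subspaces for $A$ therefore carry inequivalent irreducible
representations. The orthogonal projection of one subspace into the
other is an intertwiner, so it is zero. Hence
$\langle az_{\omega'}\xi',z_\omega\xi\rangle=0$.
\end{proof}

\begin{Lem}\label{Lcp}
For each completely positive map $\rho:A\to M_n(B)$ there are
$v_1,\dots,v_n\in Q$ such that $v_i^*h(a)v_j=\rho(a)_{ij}$ for all
$a\in A$ and all $i,j$.
\end{Lem}

\begin{proof}
A solution satisfies $\|v_j\|^2\le\|\rho(1)\|$. So, by \ref{Ldiag}, the
conclusion passes to point-norm limits of maps.

First consider a completely positive map $\alpha:A\to M_k(\mathbb C)$.
The functional $(a_{ij})\mapsto\sum_{i,j}\alpha(a_{ij})_{ij}$ on
$M_k(A)$ is positive. By the Krein--Milman theorem it is a weak$^*$
limit of finite sums of positive vector functionals of irreducible
representations of $M_k(A)$. These representations have the form
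$\pi\otimes{\rm id}_{M_k}$ with $\pi$ irreducible. Fix one $\pi$ in each
equivalence class, and one unit vector $\xi_\pi$ in its space. Vectors
of the form $(\pi(c_1)\xi_\pi,\dots,\pi(c_k)\xi_\pi)$ are dense in the
space of $\pi\otimes{\rm id}_{M_k}$. Evaluating at $a\otimes e_{ij}$, we
see that it suffices to treat
$$
\alpha(a)_{ij}=\sum_{l=1}^m\omega_l(c_{li}^*ac_{lj}),
$$
where $c_{lj}\in A$ and any two of the pure states $\omega_l$ are either
equal or inequivalent. In both cases $z_{\omega_l}^*az_{\omega_{l'}}$ is
a scalar, by \ref{Lpure}. Therefore
$$
(z_{\omega_l}s_l)^*a(z_{\omega_{l'}}s_{l'})=\delta_{ll'}\omega_l(a)1,
$$
and $w_j=\sum_l c_{lj}z_{\omega_l}s_l$ satisfies
$w_i^*aw_j=\alpha(a)_{ij}1$.

In general, since $A$ is amenable, we may assume that
$\rho=\beta\circ\alpha$ with $\alpha:A\to M_k(\mathbb C)$ and
$\beta:M_k(\mathbb C)\to M_n(B)$ completely positive. The matrix
$(\beta(e_{ij}))_{i,j}\in M_{kn}(B)$ is positive. Let
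$X_1,\dots,X_k\in M_{kn,n}(B)$ be the block columns of its square root,
and put $y_j=(s_1,\dots,s_{kn})X_j\in M_{1,n}(B)$. Then
$y_i^*y_j=\beta(e_{ij})$. Take $w_1,\dots,w_k$ for $\alpha$ from the
first part. The row $v=\sum_jw_jy_j\in M_{1,n}(Q)$ satisfies
$$
v^*av=\sum_{i,j}\alpha(a)_{ij}\,y_i^*y_j=\beta(\alpha(a)),
$$
and its entries are the required elements.
\end{proof}

\begin{thm}\label{Temb}
For each unital homomorphism $\sigma:A\to\LL(H_B)$ there are
$v_1,v_2,\ldots\in Q$ such that
\begin{equation}\label{eemb}
v_i^*v_j=\delta_{ij}1\quad\text{and}\quad
h(a)v_j=\sum_{i=1}^\infty v_i\,\sigma(a)_{ij}\quad\text{for all }a\in A.
\end{equation}
The series converges in norm.
\end{thm}

\begin{proof}
Apply \ref{Lcp} to the $n\times n$ corners of $\sigma$, and then apply
\ref{Ldiag}. We get $v_j\in Q$ with $v_i^*av_j=\sigma(a)_{ij}$ for all
$i,j$ and $a$. The case $a=1$ is the first relation. For
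$r_N=av_j-\sum_{i\le N}v_i\sigma(a)_{ij}$, expanding the product gives
$$
r_N^*r_N=\sigma(a^*a)_{jj}-\sum_{i\le N}(\sigma(a)_{ij})^*\sigma(a)_{ij}.
$$
This tends to $0$ by (4) of the introduction.
\end{proof}

\section{Continuous families of Cuntz pairs}

In this section $A$ is any separable \CA\ and $B$ is any unital \CA.

\begin{Def}\label{DC}
A \emph{Cuntz pair} $x=(\phi,\psi)$ consists of homomorphisms
$\phi,\psi:A\to\LL(E)$, where $E\cong H_B$, such that
$\phi(a)-\psi(a)\in\K(E)$ for all $a$. Put $\bar x=(\psi,\phi)$. Direct
sums are formed componentwise. A family $x_t=(\phi_t,\psi_t)$ on $E$,
indexed by a compact metrizable space $X$, is \emph{continuous} if, for
each $a$, the maps $t\mapsto\phi_t(a)$ and $t\mapsto\psi_t(a)$ are
strictly continuous and their difference is norm continuous. Such a
family is the same thing as a Cuntz pair with coefficients in $C(X,B)$.
When $X=[0,1]$ it is called a \emph{homotopy}.

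The group $KK(A,B)$ consists of the homotopy classes of Cuntz pairs
(\cite{C2}; see 4.1 of \cite{JT}). Its zero is the class of $(0,0)$. For
homomorphisms $h_1,h_2:A\to B$, the pair $(h_1\oplus0,h_2\oplus0)$ on
$B\oplus H_B$ represents $[h_1]-[h_2]$.

Let $\bN=\mathbb N\cup\{\infty\}$ be the one-point compactification.
Denote by $\Z(A,B)$ the set of those $\kappa\in KK(A,B)$ for which there
is a continuous family $\{x_n\}_{n\in\bN}$ with $[x_n]=\kappa$ for
$n<\infty$ and $[x_\infty]=0$.
\end{Def}

\begin{Def}\label{Dd}
Fix a nonempty finite set $\F\subset A$. For a Cuntz pair
$x=(\phi,\psi)$ on $E$, put
$$
d(x)=d_\F(x)=\inf_{\sigma,w}\ \max_{a\in\F}
\|w(\phi\oplus\sigma)(a)-(\psi\oplus\sigma)(a)w\|.
$$
Here $\sigma$ runs over all homomorphisms $A\to\LL(H_B)$, and $w$ runs
over the unitaries in $1+\K(E\oplus H_B)$. Conjugating $\phi$ and $\psi$
by the same unitary does not change $d$. In particular, the summands of
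a direct sum of pairs may be reordered freely.
\end{Def}

This is a variant of Dadarlat's pseudometric, and Theorem \ref{Tst}
below is essentially contained in Section 3 of \cite{D2}. There,
homotopy invariance is deduced from the stable uniqueness theorem of
\cite{DE}. We prove it directly. The telescoping sum we use is a
familiar device for point-norm homotopies of homomorphisms (see, for
example, \cite{D1}), and quasicentral approximate identities play a
related role in \cite{GS}.

\begin{Lem}\label{Ld}
Let $x$ and $y$ be Cuntz pairs.

{\rm (1)} $d(\bar x)=d(x)$ and $d(x\oplus y)\le\max\{d(x),d(y)\}$.

{\rm (2)} $d(x)\le d(x\oplus y)+d(y)$.

{\rm (3)} $d(x\oplus\bar x)=0$.

{\rm (4)} For a continuous family $\{x_t\}$, the function
$t\mapsto d(x_t)$ is upper semicontinuous.
\end{Lem}

\begin{proof}
Write $x=(\phi,\psi)$ on $E$ and $y=(\phi',\psi')$ on $E'$.

(1) Take adjoints, respectively direct sums, of the unitaries.

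(2) Suppose that $w_1$ conjugates $\phi\oplus\phi'\oplus\sigma_1$ to
within $\ep_1$ of $\psi\oplus\psi'\oplus\sigma_1$ on $\F$, and that
$w_2$ conjugates $\phi'\oplus\sigma_2$ to within $\ep_2$ of
$\psi'\oplus\sigma_2$ on $\F$, both being as in \ref{Dd}. Extend each to
$E\oplus E'\oplus H_B\oplus H_B$ by the identity on the missing summand.
Then $w_2^*w_1-1$ is compact, and $w_2^*w_1$ conjugates
$\phi\oplus\sigma$ to within $\ep_1+\ep_2$ of $\psi\oplus\sigma$ on
$\F$, where $\sigma=\phi'\oplus\sigma_1\oplus\sigma_2$.

(3) Let $e$ run through an approximate identity of $\K(E)$ which is
quasicentral in $\LL(E)$. Put $s=e^{1/2}$, $c=(1-e)^{1/2}$ and
$$
w=\begin{pmatrix}c&s\\-s&c\end{pmatrix}.
$$
This is a unitary in $1+\K(E\oplus E)$, and
$$
w(\phi\oplus\psi)(a)-(\psi\oplus\phi)(a)w=
\begin{pmatrix}
c\phi(a)-\psi(a)c&s\psi(a)-\psi(a)s\\
\phi(a)s-s\phi(a)&c\psi(a)-\phi(a)c
\end{pmatrix}.
$$
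Both $s$ and $c$ asymptotically commute with $\phi(a)$ and $\psi(a)$,
and $c(\phi(a)-\psi(a))\to0$ because $\phi(a)-\psi(a)$ is compact. So
all four entries tend to $0$. Use $\sigma=0$ and $w\oplus1$ in \ref{Dd}.

(4) Fix $\sigma$ and $w=1+k$. For $x_t$, the operator in \ref{Dd} is
$$
\big((\phi_t(a)-\psi_t(a))\oplus0\big)
+k(\phi_t\oplus\sigma)(a)-(\psi_t\oplus\sigma)(a)k.
$$
Since $k$ is compact, each term is norm continuous in $t$. Thus
$t\mapsto d(x_t)$ is an infimum of continuous functions.
\end{proof}

\begin{thm}\label{Tst}
The number $d_\F(x)$ depends only on $[x]\in KK(A,B)$. It is zero if
$[x]\in\Z(A,B)$.
\end{thm}

\begin{proof}
Let $\{x_t\}$ be a homotopy and let $\ep>0$. By (3) and (4) of \ref{Ld},
the set
$$
\{(s,t)\in[0,1]^2: d(x_s\oplus\bar x_t)<\ep\}
$$
is open and contains the diagonal. By compactness there is $N$ such that
it contains all $(s,t)$ with $|s-t|\le1/N$. After reordering,
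$$
\bigoplus_{j=1}^N\big(x_{(j-1)/N}\oplus\bar x_{j/N}\big)=x_0\oplus y,
\quad\text{where}\quad
y=\bar x_1\oplus\bigoplus_{j=1}^{N-1}\big(x_{j/N}\oplus\bar x_{j/N}\big).
$$
By (1), $d(x_0\oplus y)<\ep$. By (1) and (3), $d(y)\le d(x_1)$. So (2)
gives $d(x_0)\le\ep+d(x_1)$. Letting $\ep\to0$, and then reversing the
homotopy, we get $d(x_0)=d(x_1)$.

Now suppose that $[x]\in\Z(A,B)$, and let $\{x_n\}_{n\in\bN}$ be as in
\ref{DC}. By the first part and (4),
$$
d(x)=\limsup_{n\to\infty}d(x_n)\le d(x_\infty)=d((0,0))=0.
$$
This proves the second assertion.
\end{proof}

\section{Full extensions}

From now on $A$ is unital, separable and amenable, and $B$ is unital.

\begin{Def}\label{DKL}
Put $J=C_0((0,1),B)\otimes\K$, and let $\pi:M(J)\to M(J)/J$ be the
quotient map. An extension $\tau:A\to M(J)/J$ is \emph{trivial} if it
lifts to a homomorphism into $M(J)$, and \emph{approximately trivial} if
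it is the point-norm limit of a sequence of trivial extensions. Kasparov
identifies $KK(A,B)$, naturally in $B$, with the group ${\bf Ext}(A,J)$
of stable unitary equivalence classes of extensions (\cite{Ka}; see 17.6
and 19.2 of \cite{Bl}). With a suitable orientation of the interval, the
class of a homomorphism $h:A\to B$ corresponds to its mapping cone
extension
$$
\tau_h(a)=\pi\big(t\,h(a)\otimes e_{11}\big),
$$
where $t$ is the coordinate function. Let $\T(A,B)\subset KK(A,B)$ be
the subgroup of classes of approximately trivial extensions. As in 7.1
of \cite{L3},
$$
KL(A,B)=KK(A,B)/\T(A,B).
$$
\end{Def}

The next proposition is known (see \cite{L2} and \cite{D2}). It connects
this definition with Section 4, and gives the easy half of Theorem
\ref{T2}.

\begin{Prop}\label{PKL}
{\rm (1)} $\T(A,B)\subset\Z(A,B)$.

{\rm (2)} If $h_1,h_2:A\to B$ are approximately unitarily equivalent,
then $[h_1]=[h_2]$ in $KL(A,B)$.
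\end{Prop}

\begin{proof}
(1) Let $\kappa=[\tau_\infty]$, where $\tau_\infty$ is the limit of
trivial extensions $\tau_n$. Together these maps form a homomorphism
from $A$ to
$$
C(\bN,M(J)/J)=C(\bN,M(J))/C(\bN,J)\subset M(C(\bN,J))/C(\bN,J).
$$
Its class in $KK(A,C(\bN,B))$ evaluates to $0$ at each $n<\infty$, and
to $\kappa$ at $\infty$. Subtract this class from the image of $\kappa$
under $B\subset C(\bN,B)$. Any Cuntz pair representing the difference is
a family as required in \ref{DC}.

(2) Put $\tau'(a)=\pi((1-t)h_1(a)\otimes e_{11})$. Let $u\in B$ satisfy
$u^*u=h_1(1)$. The column $W=(t^{1/2}u,\ (1-t)^{1/2}h_1(1))^T$ has
$W^*W=h_1(1)$, so $a\mapsto Wh_1(a)W^*$ is a homomorphism into
$M_2(C([0,1],B))$. Its off-diagonal entries vanish at $0$ and $1$, so it
gives a lift of $\tau_{uh_1u^*}\oplus\tau'$. This extension is therefore
trivial. Taking $u=h_1(1)$ shows that $[\tau']=-[h_1]$. Taking $u=u_n$
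shows that $\tau_{h_2}\oplus\tau'$ is approximately trivial. Hence
$[h_2]-[h_1]\in\T(A,B)$.
\end{proof}

We now remove the summand $\sigma$ of Definition \ref{Dd}. The proof
uses Connes' $2\times2$ matrix trick, as in \cite{G1}. Its last step is
the cancellation argument for properly infinite projections which goes
back to Cuntz (\cite{C1}).

\begin{Lem}\label{Lcancel}
Let $B$ have properties (P1) and (P2), and let $g_1,g_2:A\to B$ be
unital full monomorphisms. Suppose that, for each finite $\F\subset A$
and each $\ep>0$, there are a unital homomorphism $\sigma:A\to\LL(H_B)$
and a unitary $w\in1+\K(B\oplus H_B)$ such that
\begin{equation}\label{est}
\|w(g_1\oplus\sigma)(a)-(g_2\oplus\sigma)(a)w\|<\ep
\quad\text{for }a\in\F.
\end{equation}
Then there is a unitary $U\in Q=q_\infty(B)$ with $Ug_1(a)=g_2(a)U$ for
all $a\in A$.
\end{Lem}

\begin{proof}
We first replace $\sigma$ by $g_1$. Given $\F$ and $\ep$, take $\sigma$
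and $w$ as in (\ref{est}). Let $v_1,v_2,\dots$ be given by \ref{Temb}
for $h=g_1$ and this $\sigma$. Define columns in $M_{2,1}(Q)$ by
$V_0=(1,0)^T$ and $V_j=(0,v_j)^T$ for $j\ge1$. Since
$V_i^*V_j=\delta_{ij}1$, the formula
$$
\iota(x)=\sum_{i,j\ge0}V_ix_{ij}V_j^*
$$
defines a contractive homomorphism on finite matrices over $B$. It
extends to a homomorphism $\iota:\K(B\oplus H_B)\to M_2(Q)$.

For $r=1,2$ put $G_r=g_r\oplus g_1$ and $\Phi_r=g_r\oplus\sigma$. By
(\ref{eemb}), $G_r(a)V_j=\sum_iV_i\Phi_r(a)_{ij}$ for all $j\ge0$. Hence
$$
G_r(a)\iota(x)=\iota(\Phi_r(a)x)\quad\text{and}\quad
\iota(x)G_r(a)=\iota(x\Phi_r(a))
$$
for all $x\in\K(B\oplus H_B)$. Indeed, the first identity holds for
matrices with one nonzero entry, hence for all $x$, and the second
follows by taking adjoints. Also
$G_1(a)-G_2(a)=\iota(\Phi_1(a)-\Phi_2(a))$. So the unitary
$W=1+\iota(w-1)$ satisfies
$$
WG_1(a)-G_2(a)W=\iota\big(w\Phi_1(a)-\Phi_2(a)w\big),
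$$
which has norm less than $\ep$ for $a\in\F$. The maps $G_r$ take values
in $M_2(B)$ and do not depend on $\F$ or $\ep$. By \ref{Ldiag},
\begin{equation}\label{edouble}
g_1\oplus g_1\ \text{ and }\ g_2\oplus g_1\
\text{ are unitarily equivalent in }M_2(Q).
\end{equation}

Let $C$ be the commutant of $(g_1\oplus g_2)(A)$ in $M_2(Q)$. It
contains $p_1=\diag(1,0)$ and $p_2=\diag(0,1)$, and we may identify
$$
p_iCp_j=\{x\in Q: g_i(a)x=xg_j(a)\text{ for all }a\in A\}.
$$
We compute in the abelian semigroup $V(C)$ of Murray--von Neumann
classes of projections in matrices over $C$. By (\ref{edouble}),
$$
2[p_1]=[p_1]+[p_2].
$$
Next apply \ref{Temb} with $h=g_r$ and $\sigma=\diag(g_1,g_1,\dots)$.
It gives isometries $v_1,v_2\in Q$ with orthogonal ranges such that
$g_r(a)v_j=v_jg_1(a)$. Thus
$$
[p_r]=2[p_1]+y_r\quad\text{for some }y_r\in V(C),\quad r=1,2.
$$
These three relations give
$$
[p_1]=2[p_1]+y_1=[p_1]+[p_2]+y_1=3[p_1]+y_1+y_2=2[p_1]+y_2=[p_2].
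$$
A partial isometry in $C$ from $p_1$ to $p_2$ is the required unitary
$U$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{T2}}

\begin{proof}
One direction is (2) of \ref{PKL}. Conversely, suppose that
$[h_1]=[h_2]$ in $KL(A,B)$. By (1) of \ref{PKL},
$[h_1]-[h_2]\in\Z(A,B)$.

Let $\tilde A$ be $A$ with a new unit $\tilde1$ adjoined. It is again
separable and amenable. Define unital homomorphisms
$g_r:\tilde A\to B$ by
$$
g_r(a+\lambda\tilde1)=s_1h_r(a)s_1^*+\lambda1,\qquad r=1,2.
$$
They are full monomorphisms, because
$s_2^*g_r(a+\lambda\tilde1)s_2=\lambda1$ and $s_1^*g_r(a)s_1=h_r(a)$.
Conjugation by an isometry does not change a $KK$-class. So the pair
$(g_1|_A\oplus0,\ g_2|_A\oplus0)$ represents $[h_1]-[h_2]$, and by
\ref{Tst} every $d_\F$ vanishes on it. Counting the zero summand as part
of $\sigma$, we obtain (\ref{est}) for any finite $\F\subset A$ and
$\ep>0$, with some homomorphism $\sigma:A\to\LL(H_B)$. Extend $\sigma$
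unitally to $\tilde A$. The left side of (\ref{est}) does not change
when a multiple of $\tilde1$ is added to $a$. Therefore \ref{Lcancel}
applies to $\tilde A$, and gives a unitary $U\in q_\infty(B)$ with
$$
Us_1h_1(a)s_1^*=s_1h_2(a)s_1^*U\quad\text{for all }a\in A.
$$

Put $q_r=h_r(1_A)$ and $u=s_1^*Us_1q_1$. The last identity gives
$u^*u=q_1$, $uu^*=q_2$ and $uh_1(a)u^*=h_2(a)$ for all $a\in A$. Lift
$u$ to a bounded sequence $x_n\in q_2Bq_1$. Then $x_n^*x_n\to q_1$ and
$x_nx_n^*\to q_2$. For large $n$ put $u_n=x_n(x_n^*x_n)^{-1/2}$, with
the inverse taken in $q_1Bq_1$. Then $u_n^*u_n=q_1$ and
$\|u_n-x_n\|\to0$. The projections $u_nu_n^*\le q_2$ converge to $q_2$,
so they are eventually equal to it. Finally,
$u_nh_1(a)u_n^*\to h_2(a)$ for all $a\in A$.
\end{proof}

\begin{Remark}
Following \cite{D2}, $KL(A,B)$ is now usually defined as
$KK(A,B)/\Z(A,B)$. Theorem \ref{T2} holds with that definition as well,
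and then \ref{DKL} and \ref{PKL} can be omitted. Indeed, the proof above
used only that $[h_1]-[h_2]\in\Z(A,B)$. For the easy direction, take the
family $x_n=(u_nh_1u_n^*\oplus0,\ h_2\oplus0)$ with
$x_\infty=(h_2\oplus0,\ h_2\oplus0)$.
\end{Remark}

\begin{Remark}
Property (P3) of \cite{L3} asks for infinitely many full, asymptotically
orthogonal and approximately central sequences in $B$. It is used there
(in 6.5) to embed $\mathcal O_\infty$ unitally in the relative commutant
of a unital full monomorphism $h$. Theorem \ref{Temb} with
$\sigma=\diag(h,h,\dots)$ produces such an embedding from (P1) and (P2)
alone. We have not discussed the separate question of which classes are
realized by full monomorphisms; for that, see 2.16 of \cite{L3} and
Theorem A of \cite{G2}.
\end{Remark}

\end{document}
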